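\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\Uad}{\mathcal{U}_{ad}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the optimality system for\\[1mm] two-dimensional stochastic second grade fluids}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We revisit the theorem of Chemetov and Cipriano on the optimal control of a two-dimensional second grade fluid with multiplicative noise. We give a short proof of the well-posedness of the backward adjoint equation, the duality relation and the first order optimality condition. The proof does not differentiate the control-to-state map, estimates no boundary integral and needs no smallness condition. The remaining assertion, the existence of an optimal control, is proved on a suitably chosen stochastic basis, where all the other conclusions hold as well. A counterexample shows that this assertion is false when the basis is prescribed.
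\end{abstract}

\section{Introduction}

We consider an incompressible second grade fluid in a smooth bounded domain $\mathcal O\subset\mathbb R^2$, driven by a control force $U$ and a Wiener process $\beta$. With $\sigma(Y)=Y-\alpha\Delta Y$ and $\alpha,\nu>0$, its velocity $Y$ solves
\begin{equation}\label{fluid}
d\sigma(Y)=\bigl(\nu\Delta Y-\curl\sigma(Y)\times Y-\nabla\pi+U\bigr)dt+G(t,Y)\,d\beta,\qquad \dv Y=0,\qquad Y(0)=Y_0 .
\end{equation}
On the boundary $\Gamma$ we impose the Navier-slip conditions
\begin{equation}\label{slip}
Y\cdot\n=0,\qquad(\n\cdot DY)\cdot\tau=0,
\end{equation}
where $\n$ is the unit normal, $\tau$ the unit tangent and $DY$ the symmetric part of $\nabla Y$.

For the deterministic equations we refer to \cite{BR}, and for their control to \cite{AC}. The stochastic equations were solved in \cite{CC0}, and their control was studied by Chemetov and Cipriano in \cite{CC}. Theorem 8.1 of \cite{CC} asserts, under a smallness condition relating the noise, the viscosity and the time horizon, that an optimal control exists, that the adjoint equation has a unique solution in $H^2$, and that a duality relation and a first order condition hold. The proof solves the linearized and adjoint equations with decaying random weights, identifies the G\^ateaux derivative of the control-to-state map, and then removes the weights by means of the smallness condition. A similar scheme is used for third grade fluids in \cite{TC}, where the weights are avoided and the cost contains a stopping time. Feedback controls are treated in \cite{CP}.

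Our aim is a shorter proof of that theorem. It rests on three observations.
\begin{enumerate}
\item The Lie bracket preserves the conditions \eqref{slip}, as noticed in \cite[Section 2]{MRS}. This reduces the $H^2$ estimate for the adjoint equation to the Leibniz rule, and replaces the boundary computations of \cite[Section 3]{CC}.
\item All growth rates in the problem are \emph{linear} in $\|Y\|_{H^3}$, whose supremum in time has Gaussian tails. Hence every Gronwall factor has moments of all orders, and no smallness condition is needed.
\item A difference quotient of two states solves the linearized equation up to small sources. As in the classical increment method of optimal control, we pair it directly with the adjoint state. We never need to show that it converges.
\end{enumerate}

The existence assertion has to be corrected. The argument in \cite{CC} takes limits that are weak in the variable $\omega$, and such limits do not pass through the nonlinear terms. In Proposition \ref{counter} all the hypotheses of \cite{CC} hold, the filtration is Brownian, and there is no optimal control. We therefore prove existence on a stochastic basis which is constructed together with the control, and in the closure of the admissible set of \cite{CC}. For this we combine the compactness method of \cite{ENJ} with the link between extreme points and martingale representation found in \cite{JY}. The other three assertions are proved in full, on the prescribed basis as well as on the new one.

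From the theory of fluids we use only the regularity of the Stokes problem and the existence theorem of \cite{CC0} for \eqref{fluid}. Both are also taken as known in \cite{CC}.

The paper is organized as follows. Section \ref{s2} fixes the setting, and Section \ref{s3} contains three lemmas. The state equation is studied in Section \ref{s4}, and the linearized and adjoint equations in Section \ref{s5}. Section \ref{s6} proves the main theorem and closes with the counterexample.

\section{Functional setting and the control problem}\label{s2}

We write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(\mathcal O)$, and set
\begin{gather*}
H=\{v\in L^2:\ \dv v=0,\ v\cdot\n=0\text{ on }\Gamma\},\qquad V=H\cap H^1,\\
W=\{v\in H\cap H^2:\ (\n\cdot Dv)\cdot\tau=0\text{ on }\Gamma\},\qquad \Wt=W\cap H^3 .
\end{gather*}
Let $\mathbb P$ be the Helmholtz projector and $A=\mathbb P\sigma$. Green's formula gives
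\[
(Au,v)=(u,v)_V:=(u,v)+2\alpha(Du,Dv),\qquad u\in W,\ v\in V,
\]
and $\|\cdot\|_V$ is equivalent to the $H^1$ norm by Korn's inequality. The regularity theory of the Stokes problem (\cite{SS}, \cite[Theorem 3]{BR}) says that $A$ is an isomorphism from $W$ onto $H$ and from $\Wt$ onto $V$. We use the norms
\[
\|u\|_W=\|Au\|_2,\qquad \|u\|_{\Wt}^2=\|u\|_V^2+\|\curl Au\|_2^2 .
\]
They are equivalent to the $H^2$ and $H^3$ norms. For the second one, apply the usual bound $\|v\|_{H^1}\le C(\|v\|_2+\|\curl v\|_2)$ on $V$ to $v=Au$, and interpolate.

The operator $A\ge I$ is self-adjoint in $H$ and has a compact inverse. Let $Ae_i=\lambda_ie_i$, where $\{e_i\}$ is an orthonormal basis of $H$, and let $P_n$ be the projector onto $E_n=\mathrm{span}\{e_1,\dots,e_n\}$. In each of $H$, $V$ and $W$, the $P_n$ are contractions which converge strongly to the identity.

A \emph{stochastic basis} is a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\le T},P)$ satisfying the usual conditions, together with an $\mathbb R^m$-valued $\mathcal F_t$-Wiener process $\beta$. Processes are progressively measurable, and sums over the $m$ components of the noise are understood. The basis has the \emph{representation property} if $L^2(\mathcal F_T)$ coincides with its closed subspace
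\begin{equation}\label{S}
\mathcal S=\Bigl\{N_0+\int_0^Tq\,d\beta:\ N_0\in L^2(\mathcal F_0),\ \E\int_0^T|q|^2dt<\infty\Bigr\}.
\end{equation}
This is the case when the filtration is generated by $\mathcal F_0$ and $\beta$.

Given $M>0$, let $\Uad$ be the set of $V$-valued processes with $\int_0^T\|U\|_V^2\,dt\le M$ a.s. Writing $Y_U$ for the solution of \eqref{fluid}--\eqref{slip}, we study the problem
\[
(\mathcal P)\qquad\text{minimize}\quad J(U,Y_U)=\E\int_0^TL(t,U,Y_U)\,dt+\E\,h(Y_U(T))\quad\text{over }U\in\Uad .
\]
We assume that $Y_0\in L^\infty(\Omega,\mathcal F_0;\Wt)$ and that the following hold for a.e.\ $t$.

\medskip\noindent
\textbf{A1)} $G:[0,T]\times V\to V^m$ is measurable and G\^ateaux differentiable in $y$. For $y,z\in V$ and $q\in W^m$,
\begin{equation}\label{G}
\|G(t,y)\|_V\le K,\qquad\|\nabla_yG(t,y)z\|_V\le K\|z\|_V,\qquad|(\nabla_yG(t,y)z,q)|\le K\|z\|_2\|q\|_W .
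\end{equation}
\textbf{A2)} $L:[0,T]\times V\times\Wt\to\mathbb R^+$ and $h:\Wt\to\mathbb R^+$ are measurable and G\^ateaux differentiable in $(u,y)$, and $L(\cdot,0,0)\in L^1(0,T)$. Their $L^2$-gradients $\nabla_uL,\nabla_yL,h'\in H$ satisfy
\[
\|\nabla_uL\|_2+\|\nabla_yL\|_2\le K(1+\|u\|_V+\|y\|_{\Wt}),\qquad\|h'(y)\|_2\le K(1+\|y\|_{\Wt}).
\]
\textbf{A3)} $L$ is convex in $u$.

\medskip
We denote by $\nabla h=A^{-1}h'\in W$ the gradient of $h$ for the inner product of $V$. By the mean value theorem,
\begin{equation}\label{lip}
|L(t,u_1,y_1)-L(t,u_2,y_2)|\le C\max_{i=1,2}\bigl(1+\|u_i\|_V+\|y_i\|_{\Wt}\bigr)\bigl(\|u_1-u_2\|_2+\|y_1-y_2\|_2\bigr),
\end{equation}
and similarly for $h$.

\begin{remark}\label{compare}\rm
Let us compare this setting with that of \cite{CC}.

a) We have made explicit three things which are used without comment in \cite[Proposition 7.2]{CC}. The representation property is used there to solve the backward Galerkin system. The last bound in \eqref{G}, that is $\|\nabla_yG^Tq\|_2\le K\|q\|_W$, is used to estimate that system. The terminal value $\nabla h(Y(T))$ is taken in $W$, so the growth bound on $h$ must refer to the $L^2$-gradient.

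b) In place of A3, \cite{CC} assumes that $J$ is weakly lower semicontinuous on $L^2(\Omega,L^\infty(0,T;\Wt))^2$. This implies A3. Indeed, take $u,v,y\in\Wt$, times $0<s<s'$, and independent symmetric signs $r_n$ which are functions of $\beta(s)$. Then $u+r_n\mathbf 1_{(s,s')}v\rightharpoonup u$, whence
\[
2\int_s^{s'}L(t,u,y)\,dt\le\int_s^{s'}\bigl(L(t,u+v,y)+L(t,u-v,y)\bigr)dt .
\]
Now A3 follows from \eqref{lip} and separability. Under A3, differentiability in $u$ and in $y$ separately, as in \cite{CC}, gives joint differentiability. To see this, note that for $0<\rho<s$ the quotient $\rho^{-1}[L(t,u+\rho v,y+\rho z)-L(t,u,y+\rho z)]$ lies between the difference quotients of $L(t,\cdot,y+\rho z)$ with steps $-s$ and $s$. Let $\rho\to0$ and then $s\to0$.

c) The admissible set $\Uad^b$ of \cite{CC} consists of those $U\in\Uad$ which also lie in $L^p(\Omega\times(0,T);H^1)$, $p\ge4$, with no bound on that norm. It is convex and dense in $\Uad$ for the $L^2$ norm, and our optimality condition applies to it. For existence one has to take its closure. If $L=t\|u-\eps t^{-1/3}e_1\|_2^2$ with $\eps>0$ small and $h=0$, the infimum over $\Uad^b$ is $0$, and it is not attained in $\Uad^b$ on any basis.
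\end{remark}

\section{Preliminaries}\label{s3}

Let $[u,v]=u\cdot\nabla v-v\cdot\nabla u$ be the Lie bracket. If $\phi\in V$ and $v\in W$, both fields are tangent to $\Gamma$, so $s=v_1\phi_2-v_2\phi_1$ belongs to $H^1_0$. Hence $[\phi,v]=(\partial_2s,-\partial_1s)\in H$. We define $B:W\times W\to V'$ by
\begin{equation}\label{B}
\langle B(u,v),\phi\rangle=(Au,[\phi,v]),\qquad\text{so that}\qquad\|B(u,v)\|_{V'}\le C\|u\|_W\|v\|_W .
\end{equation}
If $u\in\Wt$, an integration by parts gives $\langle B(u,v),\phi\rangle=(\curl Au,s)$. Since $\curl Au=\curl\sigma(u)$,
\begin{equation}\label{Bcurl}
B(u,v)=\mathbb P(\curl\sigma(u)\times v)\in H .
\end{equation}

The first lemma is proved in \cite{MRS} by means of flows. We give the infinitesimal form of that argument.

\begin{lemma}\label{lie}
If $u,v\in\Wt$, then $[u,v]\in W$.
\end{lemma}

\begin{proof}
We already know that $[u,v]\in H\cap H^2$. Extend $\n,\tau$ to a smooth orthonormal frame near $\Gamma$. For $w\in H\cap H^2$, differentiating $w\cdot\n=0$ along $\Gamma$ gives $(\tau\cdot\nabla w)\cdot\n=-(w\cdot\nabla\n)\cdot\tau$. Therefore
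\[
2(\n\cdot Dw)\cdot\tau=[\n,w]\cdot\tau\quad\text{on }\Gamma .
\]
So $w\in W$ if and only if $[w,\n]$ is normal on $\Gamma$.

Let $X=a\n+b\tau$ be an $H^2$ field which is normal on $\Gamma$. There $b=0$ and $u\cdot\nabla b=0$, so
\[
[u,X]=(u\cdot\nabla a)\n+a[u,\n]\quad\text{on }\Gamma
\]
is again normal. The same holds for $v$. By Jacobi's identity, $[[u,v],\n]=[u,[v,\n]]-[v,[u,\n]]$ is normal on $\Gamma$.
\end{proof}

The next lemma contains all the energy estimates for the linearized nonlinear term.

\begin{lemma}\label{energy}
For $y,z\in\Wt$,
\begin{equation}\label{fwd}
|\langle B(z,y),Az\rangle|+|\langle B(y,z),Az\rangle|\le C\|y\|_{\Wt}\|z\|_W^2 .
\end{equation}
If moreover $Az\in W$, then
\begin{equation}\label{bwd}
|\langle B(Az,y),z\rangle|+|\langle B(y,Az),z\rangle|\le C\|y\|_{\Wt}\|z\|_W^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $v=Az\in V$. By \eqref{Bcurl}, the second term of each line is at most $\|\curl Ay\|_2\|z\|_\infty\|v\|_2$. Since $(v,y\cdot\nabla v)=0$, we have $\langle B(z,y),v\rangle=(v,v\cdot\nabla y)$, and \eqref{fwd} follows.

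For the remaining term, Lemma \ref{lie} and the symmetry of $A$ on $W$ give
\[
\langle B(v,y),z\rangle=(Av,[z,y])=(v,\sigma([z,y])).
\]
By the Leibniz rule, $\sigma([z,y])+y\cdot\nabla\sigma(z)$ is a sum of products $\partial^iy\,\partial^jz$ with $i\ge1$ and $i+j\le3$. The embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$ bound their $L^2$ norms by $C\|y\|_{H^3}\|z\|_{H^2}$. Finally, write $\sigma(z)=v+\nabla\pi$. Since $v$ is orthogonal to $y\cdot\nabla v$ and to $\nabla(y\cdot\nabla\pi)$,
\[
|(v,y\cdot\nabla\sigma(z))|=|(v\cdot\nabla y,\nabla\pi)|\le\|\nabla y\|_\infty\|\sigma(z)\|_2^2 .
\]
This proves \eqref{bwd}.
\end{proof}

Recall that a continuous local martingale with $N(0)=0$ and $\langle N\rangle_T\le c$ satisfies
\begin{equation}\label{gauss}
P\bigl(\sup\nolimits_{t\le T}|N(t)|>\lambda\bigr)\le2e^{-\lambda^2/(2c)} .
\end{equation}
This yields the following form of Gronwall's lemma.

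\begin{lemma}\label{gronwall}
Let $X\ge0$ satisfy $dX=a\,dt+b\,d\beta$ and $X(0)=0$. Suppose that $a\le k(\eps^2+X)$ and $|b|\le cX$, where $\eps,c>0$ are constants and $k\ge0$ is measurable but not necessarily adapted. Then, for every $r>0$,
\[
\E\sup_{t\le T}X^r\le C(r,c,T)\,\eps^{2r}\Bigl(\E\,e^{2r\int_0^Tk\,dt}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
It\^o's formula for $\log(\eps^2+X)$ gives $X(t)\le\eps^2\exp\bigl(\int_0^Tk\,ds+N(t)\bigr)$, where $dN=b(\eps^2+X)^{-1}d\beta$. Since $\langle N\rangle_T\le c^2T$, we conclude by \eqref{gauss} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Exponential integrability and stability for the state equation}\label{s4}

Put $\kappa=\nu/\alpha$, so that $\nu\mathbb P\Delta=\kappa(I-A)$ on $W$. For a path $Y$ we write $Y^*=\sup_{t\le T}\|Y(t)\|_{\Wt}\in[0,\infty]$.

\begin{definition}
A solution of \eqref{fluid}--\eqref{slip} is an adapted process, continuous in $W$ and with $Y^*<\infty$ a.s., such that $Y(0)=Y_0$ and
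\begin{equation}\label{state}
dAY=\bigl(\kappa(Y-AY)-B(Y,Y)+U\bigr)dt+G(t,Y)\,d\beta\quad\text{in }H .
\end{equation}
\end{definition}

We use the following case of the existence theorem of \cite{CC0}, which is recalled in \cite[Theorem 4.2]{CC}. \emph{If $G$ is bounded and Lipschitz in $V$, $Y_0$ is bounded in $\Wt$ and $U$ is bounded in $V$, then \eqref{state} has a solution in $L^2(\Omega,L^\infty(0,T;\Wt))$.} By the equation itself, this solution has a version which is continuous in $W$.

\begin{proposition}\label{pstate}
Each $U\in\Uad$ has a unique state $Y=Y_U$, and for all $r>0$
\begin{equation}\label{exp}
\E\,e^{rY^*}\le C_r .
\end{equation}
If $U_1,U_2\in\Uad$ and $\int_0^T\|U_1-U_2\|_2\,dt\le\eps$ a.s.\ for a constant $\eps>0$, then their states satisfy
\begin{equation}\label{stab}
\E\sup_{t\le T}\|Y_1-Y_2\|_W^r\le C_r\,\eps^r .
\end{equation}
The constants $C_r$ depend neither on the controls nor on the basis.
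\end{proposition}

\begin{proof}
\textit{1st step: exponential integrability.} Let $Y$ be any solution and $w=\curl AY$. In $H^{-1}$,
\[
dw=\bigl(f-\dv(wY)\bigr)dt+g\,d\beta,\qquad f=\kappa(\curl Y-w)+\curl U,\qquad g=\curl G(t,Y).
\]
We check, by a regularization in the spirit of \cite{DL}, that the transport term does not affect $\|w\|_2$. Let $\psi=(I-\delta\Delta)^{-1}w\in H^2\cap H^1_0$, where $\Delta$ is the Dirichlet Laplacian and $\delta>0$. It\^o's formula in $H^{-1}$ gives
\[
d(w,\psi)=\bigl(2(f,\psi)+2(w,Y\cdot\nabla\psi)+(g,(I-\delta\Delta)^{-1}g)\bigr)dt+2(g,\psi)\,d\beta .
\]
Since $w=\psi-\delta\Delta\psi$ and $Y\cdot\nabla\psi\in H^1_0$,
\[
|(w,Y\cdot\nabla\psi)|=\delta\,|(\nabla\psi\cdot\nabla Y,\nabla\psi)|\le\|\nabla Y\|_\infty\,\delta\|\nabla\psi\|_2^2=\|\nabla Y\|_\infty\,(w-\psi,\psi).
\]
As $\delta\to0$ we have $\psi\to w$ in $L^2$, with $\|\psi\|_2\le\|w\|_2$. By dominated convergence,
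\[
d\|w\|_2^2=\bigl(2(f,w)+\|g\|_2^2\bigr)dt+2(g,w)\,d\beta .
\]
Add It\^o's formula for $\|Y\|_V^2=(AY,Y)$, in which $(B(Y,Y),Y)=0$. Then $X=1+\|Y\|_{\Wt}^2$ satisfies $dX=a\,dt+b\,d\beta$ with $a\le C(X+\|U\|_V\sqrt X)$ and $|b|\le C\sqrt X$. Consequently
\[
d\sqrt X\le C\bigl(\sqrt X+\|U\|_V\bigr)dt+dN,\qquad\langle N\rangle_T\le C .
\]
Gronwall's inequality gives $Y^*\le C(1+\sup_t|N|)$, and \eqref{exp} follows from \eqref{gauss}.

\textit{2nd step: stability.} Let $z=Y_1-Y_2$, so that $B(Y_1,Y_1)-B(Y_2,Y_2)=B(z,Y_1)+B(Y_2,z)$. By It\^o's formula in $H$ and \eqref{fwd}, Lemma \ref{gronwall} applies to $X=\|Az\|_2^2$ with
\[
k=C(1+Y_1^*+Y_2^*)+\eps^{-1}\|U_1-U_2\|_2 .
\]
Together with \eqref{exp} this proves \eqref{stab}, and hence uniqueness.

\textit{3rd step: existence.} The bounded controls $U_n=U\mathbf 1_{\{\|U\|_V\le n\}}$ have states $Y_n$, and $\int_0^T\|U-U_n\|_2\,dt\le M/n$. By \eqref{stab}, the $Y_n$ converge in $L^2(\Omega,C([0,T];W))$. The limit has $Y^*<\infty$ by Fatou's lemma, and it solves \eqref{state} by \eqref{B}.
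\end{proof}

\section{Stochastic linearized and backward adjoint equations}\label{s5}

In this section the basis has the representation property. Fix $U\in\Uad$ with state $Y$, and put
\[
\Lambda z=\kappa(z-Az)-B(z,Y)-B(Y,z),\qquad G'=\nabla_yG(t,Y),\qquad L_y=\nabla_yL(t,U,Y).
\]
By \eqref{B}, $\|\Lambda z\|_{V'}\le C(1+\|Y\|_{\Wt})\|z\|_W$. By Lemma \ref{energy},
\begin{equation}\label{Lam}
|\langle\Lambda z,Az\rangle|+|\langle\Lambda Az,z\rangle|\le C(1+\|Y\|_{\Wt})\|z\|_W^2\qquad\text{for }z\in A^{-1}W .
\end{equation}
The linearized equation with sources $F$ and $R$ is
\begin{equation}\label{lin}
d(Z,\phi)_V=\langle\Lambda Z+F,\phi\rangle\,dt+(G'Z+R,\phi)\,d\beta,\qquad Z(0)=0,
\end{equation}
and the adjoint equation is
\begin{equation}\label{adj}
-d(p,\phi)_V=\bigl(\langle\Lambda\phi,p\rangle+(G'\phi,q)+(L_y,\phi)\bigr)dt-(q,\phi)_V\,d\beta,\qquad p(T)=\nabla h(Y(T)).
\end{equation}
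Both are required to hold for all $\phi\in W$. Since $[p,Y]=\curl(Y\times p)$, equation \eqref{adj} is the variational form of the adjoint system of \cite[Section 7]{CC},
\[
d\sigma(p)=\bigl(-\nu\Delta p-\curl\sigma(Y)\times p+\curl\sigma(Y\times p)+\nabla\pi-L_y-G'^Tq\bigr)dt+\sigma(q)\,d\beta .
\]

\subsection{Solvability}

\begin{proposition}\label{solv}
a) If $F\in L^\infty(\Omega,L^2(0,T;H))$ and $R=0$, then \eqref{lin} has a unique solution with paths in $L^2(0,T;W)$. It satisfies $\E\sup_t\|Z\|_W^4<\infty$.

b) Equation \eqref{adj} has a solution such that
\begin{equation}\label{class}
\E\sup_{t\le T}\|p\|_W^2+\E\int_0^T\|q\|_W^2\,dt<\infty .
\end{equation}
\end{proposition}

\begin{proof}
\textit{1st step: approximation.} In both equations take the unknowns and the test functions in $E_n$, replace $\Lambda$ by $\mathbf 1_{\{\|Y(t)\|_{\Wt}\le n\}}\Lambda$, and project the terminal value by $P_n$. We obtain finite-dimensional linear equations with bounded coefficients and square integrable data. They have solutions $Z_n$ and $(p_n,q_n)$, the latter in the class \eqref{class}. For the backward equation this is the theorem of Pardoux and Peng \cite{PP}, whose fixed point proof uses only the representation property of the basis.

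\textit{2nd step: uniform estimates.} We apply It\^o's formula to $\|v\|_W^2=\sum_{i\le n}(v,e_i)_V^2$ for $v=Z_n$ and $v=p_n$. This amounts to testing with $\phi=Av$. By \eqref{Lam}, Lemma \ref{gronwall} applies to $\|Z_n\|_W^2$ with $\eps=1$ and $k=C(1+Y^*)+\|F\|_2$. So $\E\sup_t\|Z_n\|_W^4$ is bounded uniformly in $n$.

For $p_n$, estimates \eqref{Lam} and \eqref{G} and Young's inequality give
\[
-d\|p_n\|_W^2+\tfrac12\|q_n\|_W^2\,dt\le\bigl(k_n\|p_n\|_W^2+\|L_y\|_2^2\bigr)dt-2(Ap_n,Aq_n)\,d\beta,
\]
where $k_n=C(1+\min\{\|Y\|_{\Wt},n\})$. As in \cite{EH}, we use the adapted and \emph{increasing} weight $\xi(t)=\exp\int_0^tk_n\,ds$. It is bounded for each $n$, and
\[
\xi(t)\|p_n(t)\|_W^2+\frac12\int_t^T\xi\|q_n\|_W^2\,ds\le\Theta-2\int_t^T\xi\,(Ap_n,Aq_n)\,d\beta .
\]
Here $\Theta=e^{CT(1+Y^*)}\bigl(\|h'(Y(T))\|_2^2+\int_0^T\|L_y\|_2^2\,dt\bigr)$ is integrable by A2 and \eqref{exp}. Taking expectations at $t=0$ gives $\E\int_0^T\xi\|q_n\|_W^2\,dt\le2\E\Theta$. The Burkholder--Davis--Gundy inequality then gives
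\[
\E\sup_t\xi\|p_n\|_W^2\le\E\Theta+\tfrac12\E\sup_t\xi\|p_n\|_W^2+C\,\E\int_0^T\xi\|q_n\|_W^2\,dt .
\]
Since $\xi\ge1$, the pairs $(p_n,q_n)$ satisfy \eqref{class} uniformly in $n$.

\textit{3rd step: passage to the limit.} By weak compactness and Mazur's lemma, there are convex combinations of the triples $(Z_j,p_j,q_j)$, $j\ge n$, which converge in $L^2(\Omega\times(0,T);W)$ as $n\to\infty$. Along a subsequence, almost surely, they converge in $L^2(0,T;W)$ and the stochastic integrals with $\phi=e_i$ converge uniformly in $t$, for every $i$. On the event $\{Y^*\le n\}$, the $n$th combination satisfies the exact equations \eqref{lin} and \eqref{adj} for $\phi\in E_n$. Hence each coordinate converges uniformly in $t$, and the limit satisfies both equations for every $\phi=e_i$. The bounds of the 2nd step pass to the limit by convexity and Fatou's lemma. The equations extend to $\phi\in W$ by density.

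\textit{4th step: uniqueness in a).} The difference $Z$ of two solutions satisfies $dZ=A^{-1}\Lambda Z\,dt+A^{-1}G'Z\,d\beta$ in $V$, where $A^{-1}$ is extended to $V'$. By \eqref{Lam} with $z=A^{-1}Z$, and by \eqref{G},
\[
(A^{-1}\Lambda Z,Z)\le C(1+Y^*)\|Z\|_2^2,\qquad\|A^{-1}G'Z\|_2\le K\|Z\|_2 .
\]
So Lemma \ref{gronwall} applies to $\|Z\|_2^2$ with $k=C(1+Y^*)$ and every $\eps>0$. Thus $Z=0$.
\end{proof}

\subsection{Duality property}

\begin{proposition}\label{pdual}
Let $Z$ solve \eqref{lin} with $F\in L^2(\Omega\times(0,T);V')$ and $R\in L^2(\Omega\times(0,T);H^m)$, and suppose that $\E\sup_t\|Z\|_W^4<\infty$. Then every solution of \eqref{adj} in the class \eqref{class} satisfies
\begin{equation}\label{dual}
\E\int_0^T(L_y,Z)\,dt+\E\bigl(\nabla h(Y(T)),Z(T)\bigr)_V=\E\int_0^T\bigl(\langle F,p\rangle+(R,q)\bigr)dt .
\end{equation}
Moreover, \eqref{adj} has only one solution in that class.
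\end{proposition}

\begin{proof}
Apply the scalar product rule to $(p,P_nZ)_V=\sum_{i\le n}\lambda_i^{-1}(p,e_i)_V(Z,e_i)_V$. Each factor has a square integrable supremum and a square integrable diffusion coefficient, so the stochastic integrals have mean zero. Thus
\begin{align*}
\E(p(T),P_nZ(T))_V=\E\int_0^T\Bigl\{&\langle\Lambda Z+F,P_np\rangle+(G'Z+R,P_nq)\\
&-\langle\Lambda P_nZ,p\rangle-(G'P_nZ,q)-(L_y,P_nZ)\Bigr\}dt .
\end{align*}
The terms containing $\Lambda$ are bounded by the integrable function $C(1+Y^*)\|Z\|_W\|p\|_W$. The others are bounded by products of two fixed $L^2$ functions. We may therefore let $n\to\infty$. The terms containing $\Lambda$ and $G'$ cancel, and \eqref{dual} remains.

Let $(p_1,q_1)$ and $(p_2,q_2)$ be two solutions. By \eqref{dual} and Proposition \ref{solv} a), $\E\int_0^T(F,p_1-p_2)\,dt=0$ for every bounded $H$-valued process $F$. So $p_1=p_2$, and comparing martingale parts gives $q_1=q_2$.
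\end{proof}

\section{Existence and optimality condition}\label{s6}

\subsection{The main result}

\begin{theorem}\label{main}
Assume A1--A3.

a) There is a stochastic basis with the representation property, carrying an initial value with the law of $Y_0$, on which problem $(\mathcal P)$ has a solution. No admissible control on any other basis, with the same initial law, has a smaller cost.

b) Take any basis with the representation property. Let $U$ minimize $J(U,Y_U)$ over a convex set $\mathcal C\subset\Uad$, for instance $\Uad$ or $\Uad^b$. Then $Y=Y_U$ belongs to $L^r(\Omega,L^\infty(0,T;\Wt))$ for all $r<\infty$, and the adjoint equation \eqref{adj} has a unique solution
\[
(p,q)\in L^2(\Omega,L^\infty(0,T;W))\times L^2(\Omega,L^2(0,T;W^m)).
\]
For every $\Psi\in\mathcal C$, the solution $Z$ of \eqref{lin} with $F=\Psi-U$ and $R=0$ satisfies the duality relation
\begin{equation}\label{dual1}
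\E\int_0^T(\nabla_yL(t,U,Y),Z)\,dt+\E\bigl(\nabla h(Y(T)),Z(T)\bigr)_V=\E\int_0^T(\Psi-U,p)\,dt,
\end{equation}
and we have the optimality condition
\begin{equation}\label{opt}
\E\int_0^T\bigl(\nabla_uL(t,U,Y)+p,\ \Psi-U\bigr)\,dt\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
\textit{1st step: proof of b).} Everything except \eqref{opt} is contained in Propositions \ref{pstate}, \ref{solv} and \ref{pdual}. Put $\Phi=\Psi-U$. For $0<\rho\le1$, let $Y_\rho$ be the state of $U+\rho\Phi$ and let $Z_\rho=(Y_\rho-Y)/\rho$. By \eqref{stab},
\begin{equation}\label{Zrho}
\E\sup_t\|Z_\rho\|_W^r\le C_r\qquad\text{for all }r>0 .
\end{equation}
For fixed $(\omega,t)$ and $z\in\Wt$, consider the remainder
\[
r^L_\rho(z)=\rho^{-1}\bigl(L(t,U+\rho\Phi,Y+\rho z)-L(t,U,Y)\bigr)-(\nabla_uL(t,U,Y),\Phi)-(L_y,z).
\]
Define $r^G_\rho$, and $r^h_\rho$ at $t=T$, in the same way. Each remainder tends to $0$ for fixed $z$ as $\rho\to0$.

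Fix $j>0$ and put $\Sigma_\rho=\{z\in\Wt:\|z\|_W\le j,\ \rho\|z\|_{\Wt}\le j\}$. As $\rho\downarrow0$, these sets increase to a set which is totally bounded in $V$. By \eqref{lip} and \eqref{G}, the remainders are Lipschitz on $\Sigma_\rho$ for the norm of $V$, uniformly in $\rho$. Using a finite net, we see that their suprema over $\Sigma_\rho$ tend to $0$. Also $P(Z_\rho(t)\notin\Sigma_\rho)\le C/j$, by \eqref{exp} and \eqref{Zrho}. Since $j$ is arbitrary, the three remainders evaluated at $Z_\rho(t)$ tend to $0$ in probability.

By \eqref{exp} and \eqref{Zrho}, $r^G_\rho(Z_\rho)$ and $r^h_\rho(Z_\rho(T))$ are bounded in $L^4$, so they tend to $0$ in $L^2$. Moreover
\[
|r^L_\rho(Z_\rho)|\le C\bigl(1+\|U\|_V+\|\Psi\|_V+Y^*+Y_\rho^*\bigr)\bigl(\|\Phi\|_2+\|Z_\rho\|_2\bigr).
\]
The right side is a fixed integrable function plus a family bounded in $L^{3/2}(\Omega\times(0,T))$. So $r^L_\rho(Z_\rho)\to0$ in $L^1$.

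Subtracting the two state equations shows that $Z_\rho$ solves \eqref{lin} with $F=\Phi-\rho B(Z_\rho,Z_\rho)$ and $R=r^G_\rho(Z_\rho)$. By \eqref{B} and \eqref{Zrho}, $F\to\Phi$ in $L^2(\Omega\times(0,T);V')$. Hence \eqref{dual} gives
\begin{align*}
0&\le\rho^{-1}\bigl(J(U+\rho\Phi,Y_\rho)-J(U,Y)\bigr)\\
&=\E\int_0^T\bigl((\nabla_uL,\Phi)+(L_y,Z_\rho)\bigr)dt+\E\bigl(\nabla h(Y(T)),Z_\rho(T)\bigr)_V+o(1)\\
&=\E\int_0^T(\nabla_uL+p,\Phi)\,dt+o(1).
\end{align*}
This proves \eqref{opt}. The remaining steps prove a).

\medskip
\textit{2nd step: the laws of controlled states form a compact convex set.} Let $\mathcal B$ be the ball $\{\int_0^T\|u\|_V^2\,dt\le M\}$ of $L^2(0,T;V)$. It is compact and metrizable in the weak topology. Let $(\beta,U,Y)$ be the coordinates on the Polish space
\[
\mathcal X=C([0,T];\mathbb R^m)\times\mathcal B\times C([0,T];W).
\]
Let $\mathcal G_t$ be generated by $\beta(s)$, $\int_0^sU$ and $Y(s)$ for $s\le t$. The left derivative of $\int_0^tU$, set to zero where it does not exist, is a progressively measurable representative of $U$. Note that $Y^*$ is lower semicontinuous on $\mathcal X$.

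Let $\mathcal M$ be the set of laws of $(\beta,U,Y_U)$, over all bases, all initial values with the law of $Y_0$, and all $U\in\Uad$. On $\mathcal X$ put $g_i=(G(t,Y),e_i)$ and
\[
N_i(t)=(Y(t)-Y(0),e_i)_V-\int_0^t\langle\kappa(Y-AY)-B(Y,Y)+U,e_i\rangle\,ds .
\]
A probability measure $Q$ on $\mathcal X$ belongs to $\mathcal M$ if and only if
\begin{itemize}
\item[(i)] $\beta$ has the Wiener law, $Y(0)$ has the law of $Y_0$, and $\E_Qe^{Y^*}\le C_1$, with $C_1$ as in \eqref{exp};
\item[(ii)] $\beta$, $N_i$, $N_i\beta-\int_0^\cdot g_i\,ds$ and $N_i^2-\int_0^\cdot|g_i|^2ds$ are $\mathcal G_t$-martingales for all $i$.
\end{itemize}
These conditions are clearly necessary. If they hold, L\'evy's theorem shows that $\beta$ is a Wiener process for the usual augmentation of $\mathcal G_t$, and $N_i-\int_0^\cdot g_i\,d\beta$ has zero quadratic variation. So \eqref{state} holds on $(\mathcal X,Q)$ itself.

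Both conditions are convex in $Q$, and (i) is closed under weak convergence. At each time, the processes in (ii) are continuous functions on $\mathcal X$, and under (i) they are bounded in $L^2(Q)$ uniformly in $Q$. As $\mathcal G_s$ is generated by continuous functions, (ii) also passes to weak limits. Thus $\mathcal M$ is convex and closed.

Finally, \eqref{state}, \eqref{Bcurl} and \eqref{exp} give $\E_Q\|Y(t)-Y(s)\|_W^4\le C|t-s|^2$ on $\mathcal M$. By Kolmogorov's criterion, the bound on $Y^*$ and the compactness of the embedding $\Wt\subset W$, the set $\mathcal M$ is tight. Hence it is compact.

\medskip
\textit{3rd step: some extreme point is optimal.} On $\mathcal X$ put $c=\int_0^TL(t,U,Y)\,dt+h(Y(T))$ if $Y^*<\infty$, and $c=\infty$ otherwise. On each closed set $\{Y^*\le j\}$, the function $c$ is Lipschitz in $Y$ uniformly in $U$, by \eqref{lip}. It is also convex and norm continuous in $U$. So it is lower semicontinuous on that set. Since $c\ge0$, it follows that $c+\eps Y^*$ is lower semicontinuous on $\mathcal X$ for every $\eps>0$.

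The affine map $Q\mapsto\E_Qc$ is therefore lower semicontinuous on $\mathcal M$, being the uniform limit of the maps $Q\mapsto\E_Q(c+\eps Y^*)$. Its minimizers form a nonempty compact face of $\mathcal M$. By the Krein--Milman theorem, one of them, $\widehat P$, is an extreme point of $\mathcal M$. We take the basis $(\mathcal X,\widehat P)$, with the usual augmentation $\mathcal F_t$ of $\mathcal G_t$. The coordinate $U$ is then optimal among all controls on all bases.

\medskip
\textit{4th step: this basis has the representation property.} We follow the argument of Jacod and Yor \cite{JY}. Let $N$ be a random variable with $|N|\le1/2$ which is orthogonal to the space $\mathcal S$ of \eqref{S}. The measures $(1\pm N)\widehat P$ are equivalent to $\widehat P$ and agree with it on $\mathcal F_0$. Under each of them $\beta$ is a martingale, because the components of $\mathbf 1_E(\beta(t)-\beta(s))$ lie in $\mathcal S$ for $E\in\mathcal F_s$ and $s<t$. An equivalent change of measure preserves quadratic variations and stochastic integrals. So $\beta$ is still a Wiener process and \eqref{state} still holds. Both measures thus belong to $\mathcal M$, and extremality forces $N=0$.

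So no nonzero bounded variable is orthogonal to $\mathcal S$. By the Hahn--Banach theorem, $\mathcal S$ is dense in $L^1(\mathcal F_T)$. By Doob's maximal inequality, every martingale then has a continuous version.

Now let $N\in L^2(\mathcal F_T)$ be orthogonal to $\mathcal S$. The continuous martingale $N(t)=\E[N\,|\,\mathcal F_t]$ starts at $0$. Put $T_j=\inf\{t:|N(t)|\ge j\}\wedge T$. Then $N(T_j)$ is bounded, and it is orthogonal to $\mathcal S$ because $\mathcal S$ is stable under conditioning on $\mathcal F_{T_j}$. Hence $N(T_j)=0$ for all $j$, and $N=0$. Therefore $\mathcal S=L^2(\mathcal F_T)$.
\end{proof}

\begin{remark}\rm
The set $\Uad$ is weakly compact in $L^2(\Omega\times(0,T);V)$. If the \emph{reduced} cost $U\mapsto J(U,Y_U)$ is weakly lower semicontinuous there, an optimal control therefore exists on the prescribed basis, and part b) applies to it. We now show that semicontinuity of $J$ in the pair $(U,Y)$ is not enough.
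\end{remark}

\subsection{Nonexistence on a prescribed basis}

The mechanism below is that of Tsirelson's equation \cite{Ts}. It was used in \cite[Section 5.1]{WZ} to build a control problem with a path-dependent cost and no strong optimal control. Here the cost has to be convex, so we place the nonlinearity in $G$.

\begin{proposition}\label{counter}
Let $\mathcal O$ be the unit disc, $T=m=1$ and $Y_0=0$, and let $\mathcal F_t$ be the augmented filtration of $\beta$. There are $G$, $L$ and $h$ satisfying A1--A3 and all the hypotheses of \cite[Theorem 8.1]{CC} for which the cost has no minimizer, either in $\Uad^b$ or in $\Uad$.
\end{proposition}

\begin{proof}
\textit{1st step: the data.} The rotation invariant fields in $H$ are the circular fields $f(|x|)(-x_2,x_1)$. Since $A$ commutes with rotations, it has infinitely many orthonormal circular eigenfields $a_0,a_1,a_2,b_0,b_1,\dots$ For circular $y\in\Wt$, the field $\curl\sigma(y)\times y$ is the gradient of a radial function, so $B(y,y)=0$. Suppose that $U$ and $G$ take circular values. Without the term $B$, \eqref{state} is a Lipschitz equation in the circular subspace of $\Wt$, and its solution is $Y_U$ by uniqueness. Thus, whenever $Ae=\lambda e$,
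\begin{equation}\label{mode}
\lambda\,d(Y,e)=\bigl(\kappa(1-\lambda)(Y,e)+(U,e)\bigr)dt+(G,e)\,d\beta .
\end{equation}

For $k\ge0$ let $t_k=4^{-k}$, $I_k=(t_{k+1},t_k]$ and $I_k'=(t_{k+1},2t_{k+1}]$. Let $\theta(t)$ vanish on $I_k'$ and grow linearly from $0$ to $\pi$ on $I_k\setminus I_k'$. Put
\[
\zeta=(y,a_1)+i(y,a_2)\in\mathbb C,\qquad w_k=(y,b_k),\qquad\chi(s)=\frac{s^2}{1+s^2}.
\]
For a small $\eps>0$ and $t\in I_k$, define
\begin{align*}
\varphi(t,y)&=\chi(w_k^+)\,\chi\bigl(|\zeta^2-\eps^2t^2|\bigr)+\chi(w_k^-)\,\chi\bigl(|\zeta^2-\eps^2t^2e^{2i\theta(t)}|\bigr),\\
G(t,y)&=\eps\,\mathbf 1_{I_k'}(t)\,b_k/\|b_k\|_V+\eps\,\varphi(t,y)\,a_0,\\
L(u,y)&=\|u-(u,a_1)a_1-(u,a_2)a_2\|_2^2+(y,a_0)^2,\qquad h=0 .
\end{align*}
The function $\varphi(t,\cdot)$ is $C^1$ on $H$, and it is bounded together with its gradient, uniformly in $t$. So A1 holds and $\nabla_yG$ is continuous in $y$. Since $\|G\|_V\le C\eps$, the first smallness condition of \cite[Section 7.2]{CC} holds for small $\eps$. The cost is a continuous nonnegative quadratic form in $(U,Y)$. It therefore satisfies A2 and A3, and it is weakly lower semicontinuous.

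Let $U$ take values in $\mathrm{span}\{a_1,a_2\}$, and write $\zeta(t)$, $w_k(t)$ for the coordinates of $Y_U(t)$. By \eqref{mode}, $w_k$ is a centered Gaussian process which does not depend on $U$. It is a.s.\ nonzero at each time of $I_k$, and has a constant sign $s_k$ on $I_k\setminus I_k'$. This sign is symmetric, and is determined by the increments of $\beta$ on $I_k'$. On $I_k$ put
\[
\gamma(t)=\eps t\quad\text{if }s_k=1,\qquad\gamma(t)=\eps te^{i\theta(t)}\quad\text{if }s_k=-1 .
\]
The process $\gamma$ is adapted, because $\theta=0$ on $I_k'$. On $I_k$ it runs from $\eps t_{k+1}$ to $s_k\eps t_k$ without vanishing, at speed at most $(1+2\pi)\eps$. For a.e.\ $(\omega,t)$,
\begin{equation}\label{root}
\varphi(t,Y_U(t))=0\iff\zeta(t)=\pm\gamma(t).
\end{equation}

\textit{2nd step: the infimum is $0$.} Fix $n$. Prescribe $\zeta(t)=\eps t$ on $[0,t_n]$, and $\zeta=\bigl(\prod_{k<j<n}s_j\bigr)\gamma$ on $I_k$ for $k<n$. This path is adapted and Lipschitz with constant $(1+2\pi)\eps$. By \eqref{mode}, it is produced by a control with values in $\mathrm{span}\{a_1,a_2\}$ and $\|U\|_V\le C\eps$. For small $\eps$, independently of $n$, this control lies in $\Uad^b$. By \eqref{root}, $\varphi=0$ after time $t_n$. So \eqref{mode} with $e=a_0$ gives $J\le Ct_n$.

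\textit{3rd step: the infimum is not attained.} Suppose that $U\in\Uad$ has zero cost. Then $U$ takes values in $\mathrm{span}\{a_1,a_2\}$ and $(Y,a_0)\equiv0$. By \eqref{mode}, $\varphi=0$ a.e. By \eqref{root} and continuity, $\zeta/\gamma$ is a constant sign on each $I_k$. So the variables $\eta_k=\zeta(t_k)/(\eps t_k)$ are $\mathcal F_{t_k}$-measurable signs, and
\[
\eta_k=s_k\,\eta_{k+1}\qquad\text{for all }k\ge0 .
\]
Since $s_k$ is independent of $\mathcal F_{t_{k+1}}$, we have $\E\eta_k=0$. Let $\mathcal H_k$ be generated by the increments of $\beta$ on $[t_k,1]$. It is independent of $\eta_k$, so
\[
\E[\eta_0\,|\,\mathcal H_k]=s_0\cdots s_{k-1}\,\E\eta_k=0 .
\]
The $\mathcal H_k$ increase and generate $\mathcal F_1$ up to null sets. Martingale convergence gives $\eta_0=0$, which contradicts $|\eta_0|=1$.
\end{proof}

\end{document}
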